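# Degree growth and deautonomisation of linearly coupled higher order maps

Claude

*Autonomous unpublished manuscript*

*Abstract*

Coupling a confining mapping to a linear equation usually produces a higher order mapping with unconfined singularities. Willox, Grammaticos and Ramani found, on examples, that such mappings can be deautonomised with no apparent change in their degree growth. We treat all linear couplings, of any order, of any mapping that has a space of initial conditions, with coefficients in any difference field of characteristic zero. We prove that the degrees always obey a linear recurrence. Over a QRT map or a discrete Painlevé equation they are eventually quasi-polynomial of degree at most three, and we compute the cubic term. A deautonomisation that reproduces the first $L$ degrees, where $L$ is read off from the autonomous singularities, reproduces all of them up to $O(n)$. We also find an obstruction carried by cyclic patterns: there are third order mappings with quadratic growth whose coupling cannot be deautonomised over the corresponding $q$-Painlevé equation without the growth becoming cubic. Finally, we prove exact degree formulae for the earlier examples and correct one of the published ones.

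Mathematics Subject Classification: 37J70, 14E05, 39A36

Keywords: deautonomisation, degree growth, unconfined singularities, coupled mappings, discrete Painlevé equations

## 1. Introduction

Deautonomisation turns the parameters of a mapping into functions of the independent variable, in such a way that its singularities behave as before. It goes back to the introduction of singularity confinement [1], and it produces discrete Painlevé equations from QRT maps [2]. At second order the reason for its success is known. A confining mapping has a space of initial conditions [3,4,5], its degrees are governed by a linear map on the Picard group of that space, and deautonomisation leaves this linear map unchanged [6].

This explanation is not available at higher order. The degrees of a third order mapping need not obey any linear recurrence [7], and integrable mappings can have unconfined singularities. Willox, Mase, Ramani and Grammaticos [8] constructed many such mappings by coupling QRT maps to linearisable equations. They observed that faster than quadratic growth went together with unconfined patterns.

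Willox, Grammaticos and Ramani [9] then proposed to deautonomise coupled mappings by preserving their unconfined patterns, multiplicities included. In a series of examples this appeared to preserve the growth. Their evidence consists of finitely many computed degrees, numerical estimates of heights, and Halburd's counting method [10] used beyond the range where it had been justified. Cyclic patterns were regarded as irrelevant to deautonomisation.

Takenawa [11] has since given a rigorous form of Halburd's method for autonomous maps in any dimension. It yields a closed linear system for the degrees under finite-type assumptions. Abboud and Xie [12] have extended the product formula for dynamical degrees to twisted (that is, non-autonomous) maps. Their formula shows that a linear coupling does not change the algebraic entropy, but it cannot distinguish quadratic from cubic growth.

We shall prove the following for an arbitrary linear coupling of a mapping that has a space of initial conditions. Nothing is assumed about the singularities of the coupling.

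**(i)** Its degrees obey a linear recurrence, in the non-autonomous case as well. Over a second order mapping with quadratic growth, the growth is either quadratic or cubic, and the unconfined patterns give the cubic term (Theorem 1).

**(ii)** An explicit finite test guarantees that a deautonomisation preserves all degrees up to $O(n)$ (Theorem 2).

**(iii)** A cyclic pattern can make it impossible to preserve the growth (Theorem 3).

We also derive the exact degrees of the five mappings in section 2 of [9]. For the fifth order one the growth is $n^3/21$, and not $n^3/24$ as stated there.

## 2. Degree growth of linearly coupled mappings

Our main example of a base mapping is the one used in [9]:
$$x_{n+1}x_{n-1}=1-\frac{a_n}{x_n},\qquad a_{n+5}a_n=a_{n+4}a_{n+1},\qquad a_n\neq0. \tag{1}$$
It is a QRT map for constant $a_n$ and a $q$-Painlevé equation for the generic solution of the constraint.

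In general the coefficients lie in a *difference field*: a field $k$ of characteristic zero with an automorphism $\sigma$, the shift in $n$. This covers constants, meromorphic functions of $n$, generic solutions of constraints such as the one in (1), and generic free functions.

The *base mapping* is an extension of $\sigma$ to an automorphism of the function field $K$ of a smooth, projective, geometrically irreducible variety $X$ over $k$. For a prime divisor $\Gamma$ of $X$, let $v_\Gamma$ be the order of vanishing along $\Gamma$ and $\mathcal O_\Gamma$ its valuation ring. We assume that $X$ is a *space of initial conditions*, i.e. that the mapping is an isomorphism in co-dimension 1. Then $\sigma$ permutes the prime divisors, with
$$v_{\sigma\Gamma}(\sigma f)=v_\Gamma(f),$$
and induces an automorphism $\Phi$ of the lattice of numerical divisor classes.

A *linear coupling* is given by a matrix $A\in GL_r(K)$:
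$$Y_{n+1}=A_nY_n,\qquad A_n=\sigma^n(A),\qquad Y_n\in\mathbb P^{r-1}. \tag{2}$$
The case $r=2$ contains the multiplicative, affine and homographic couplings. We have $Y_n=M_nY_0$ with $M_n=A_{n-1}\cdots A_0$.

Fix the class $\gamma$ of a family of curves covering $X$, and put $\deg\Gamma=\Gamma\cdot\gamma$. For a vector or matrix $M$, let $v_\Gamma(M)$ be the least valuation of its entries. For generic $Y_0$, the degree of $Y_n$ along a general curve of the family is
$$d_n=h(M_n),\qquad h(M)=-\sum_\Gamma v_\Gamma(M)\deg\Gamma .$$
If $\gamma=H^{\dim X-1}$ with $H$ ample, the degree of the $n$-th iterate on $X\times\mathbb P^{r-1}$ is, up to fixed additive and multiplicative constants, $d_n$ plus the degree of the $n$-th iterate of the base. For (1), the curves $x_0=\text{const}$ give the degrees used in [9], up to a shift in $n$.

Principal divisors have degree zero, so
$$d_n=\sum_\Gamma\delta_\Gamma(M_n)\deg\Gamma,\qquad \delta_\Gamma(M)=\tfrac1r\,v_\Gamma(\det M)-v_\Gamma(M)\ \geq 0. \tag{3}$$
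We call $M$ *regular* along $\Gamma$ if $\delta_\Gamma(M)=0$, and *singular* otherwise. Regularity means that $M$ is a scalar times an element of $GL_r(\mathcal O_\Gamma)$, or equivalently that $M$ does not contract the hypersurface $\Gamma\times\mathbb P^{r-1}$. Multiplying by a regular matrix, on either side, does not change $\delta_\Gamma$.

The matrix $A$ is singular along finitely many divisors, and only their $\sigma$-orbits contribute to (3). We call such an orbit *open* if it is infinite and *periodic* otherwise.

### 2.1 *Open orbits: confined and unconfined patterns*

Along a divisor in an open orbit, only finitely many $A_n$ are singular. We can therefore choose an integer $L\geq1$, and a representative $\Gamma$ of each open orbit, such that $A_n$ is regular along $\Gamma$ unless $0\leq n<L$. We call $L$ the *width* of the coupling. Put
$$m_\Gamma(i,j)=\delta_\Gamma(A_{j-1}\cdots A_i)\quad(0\leq i<j\leq L),\qquad \mu_\Gamma=m_\Gamma(0,L).$$
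If $\mu_\Gamma=0$, the hypersurface over $\Gamma$ has been recovered after $L$ steps and the pattern is *confined*. If $\mu_\Gamma>0$, it stays contracted for ever and the pattern is *unconfined*.

Along $\sigma^j\Gamma$, only the factors $A_j,\dots,A_{j+L-1}$ can be singular. The product $M_n$ contains all of them when $0\leq j\leq n-L$, and some of them for $L-1$ further values of $j$ at each end. For $n\geq L$ the orbit of $\Gamma$ thus contributes exactly
$$\mu_\Gamma\sum_{j=0}^{n-L}\deg\sigma^j\Gamma+\sum_{i=1}^{L-1}\Big(m_\Gamma(0,i)\deg\sigma^{n-i}\Gamma+m_\Gamma(i,L)\deg\sigma^{-i}\Gamma\Big) \tag{4}$$
to $d_n$.

### 2.2 *Periodic orbits: cyclic and anticonfined patterns beyond max-plus algebra*

Along a periodic divisor the singular factors recur indefinitely. The max-plus calculation of [9] gives the resulting multiplicities when leading terms do not cancel. For a general matrix they can cancel infinitely often, and we have to show that they eventually do so periodically.

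**Proposition.** *Let $v$ be a discrete valuation on a field $K$ with residue characteristic zero, and let $\tau$ be an automorphism of $K$ that preserves $v$. Let $\Psi:K^r\to K^r$ be a $\tau$-semilinear bijection and let $\xi\neq0$. Then $v(\Psi^n\xi)-sn$ is eventually periodic for some rational number $s$.*

This is analogous to Garoufalidis's theorem on degrees of $q$-holonomic sequences [13], and it likewise rests on a statement of Skolem–Mahler–Lech type. We first prove the form we need. The $p$-adic half of the argument follows Bell [14] and Amerik [15]. For coefficients with finite orbits, see also [16, Theorem 12].

**Lemma.** *Let $\tau$ be an automorphism of a field $F$ of characteristic zero, and let $a,b\in F^l$. The set of $n\geq0$ with $a\cdot\tau^n(b)=0$ is eventually periodic.*

*Proof.* We first reduce to a finitely generated field. For an interval $I\subset\mathbb Z$, let $F_I$ be generated over $\mathbb Q$ by the entries of $\tau^i(a,b)$ for $i\in I$. We may assume $F=F_{\mathbb Z}$. Put $T=\bigcap_nF_{(-\infty,-n]}$, so that $\tau T=T$.

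Let $W_n\subset F^l$ be the span of the vectors $\rho$ with entries in $F_{(-\infty,-n]}$ and $\rho\cdot b=0$. These subspaces decrease, so they equal a fixed $W$ for large $n$. As $W$ is defined over every $F_{(-\infty,-n]}$, its reduced echelon basis has entries in $T$. Hence $W=\ker C$ for a matrix $C$ over $T$, and for large $n$
$$a\cdot\tau^n(b)=0\iff\tau^{-n}(a)\in W\iff\tau^n(C)\,a=0. \tag{5}$$

The ideal of polynomial relations of $(a,b)$ over $F_{(-\infty,-1]}$ is finitely generated, so it is defined over some $F_{[-m,-1]}$. For $j\geq0$, the ideal of relations of $\tau^j(a,b)$ over $F_{(-\infty,j-1]}$ is then defined over $F_{[-m,j-1]}$. Thus $F_{[-m,j]}$ and $F_{(-\infty,j-1]}$ are linearly disjoint over $F_{[-m,j-1]}$, which is therefore their intersection. Descending on $j$ gives
$$T\cap F_{[-m,\infty)}\subset F_{[-m,-1]}.$$
So for all large $n$ the entries of $\tau^n(C)$ lie in the finitely generated field $F_{[-m,-1]}$. It follows that the field $F'$ generated by the entries of all $\tau^n(C)$, $n\geq0$, is finitely generated, and $\tau F'\subset F'$. Expanding $a$ in a basis of $F$ over $F'$ turns (5) into finitely many conditions of the original type, with all data in $F'$.

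We may therefore assume that $a,b$ have entries in $F'$. Replacing $\tau$ by a power, and splitting $n$ into residue classes, we may also assume that $\tau$ fixes the algebraic numbers in $F'$. Then $F'$ is the function field of a smooth geometrically irreducible variety over a number field, and $\tau$ is induced by a dominant rational self-map $g$. The zero-dimensional case is trivial. Choose a dense open set $U$ on which $g$ is defined and étale and $a,b$ are regular. Reduce everything modulo an unramified prime of good reduction, with residue field $\mathbb F_q$ of characteristic $p\geq3$.

Hrushovski's theorem [17] says that an irreducible correspondence with dominant projections, on a geometrically irreducible variety over $\mathbb F_q$, meets the graph of every large power of Frobenius. So $g$ sends some $x\in U(\overline{\mathbb F}_q)$ to a Frobenius conjugate of itself. Since $g$ commutes with Frobenius, the orbit of $x$ is periodic and stays in $U$.

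Over a suitable unramified $p$-adic ring, the points that reduce to $x$ form a polydisc. A power of $g$ acts on it by integral power series with invertible linear part. After rescaling the coordinates by $p$, this map is affine and invertible modulo $p$, so a further power $g^e$ is the identity modulo $p$. By Poonen's theorem [18], for such a map and $p\geq3$, each orbit $n\mapsto g^{en}(u)$ is given by a power series in $n$ that converges on $\mathbb Z_p$. The same then holds for
$$n\mapsto a(u)\cdot b(g^{en+i}(u)),\qquad 0\leq i<e.$$
Suppose $a\cdot\tau^{en+i}(b)=0$ for infinitely many $n$. By Strassmann's theorem these series vanish identically, for every $u$. The polydisc is Zariski dense, so $a\cdot\tau^{en+i}(b)=0$ for all $n$. ∎

*Proof of the Proposition.* Let $\mathcal O$ be the valuation ring and $t$ a uniformiser.

*Step 1: the slope.* This is the usual Newton polygon argument (cf. [19]). We use skew polynomials in $Z$, with $Zc=\tau(c)Z$. Let $f=Z^m+\sum_{i<m}c_iZ^i$ have least degree among those with $f(\Psi)\xi=0$. Since $\Psi$ is injective, some $c_i$ is non-zero. Put
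$$s=\min_i\frac{v(c_i)}{m-i},\qquad w\Big(\sum e_iZ^i\Big)=\min_i\big(v(e_i)+is\big).$$
In a product, $w$ is additive, and so are the least and the greatest exponents at which the minimum is attained. For $f$ these two exponents differ.

Divide $Z^n=q_nf+\rho_n$ with $\deg\rho_n<m$. The division algorithm gives $w(\rho_n)\geq ns$. If this were strict, the minimum for $q_nf$ would be attained only at the exponent $n$, which is impossible. So $w(\rho_n)=ns$. Now $\Psi^n\xi=\rho_n(\Psi)\xi$, and $\xi,\dots,\Psi^{m-1}\xi$ are linearly independent. Therefore $v(\Psi^n\xi)=sn+O(1)$.

Choose $b\geq1$ with $bs\in\mathbb Z$. Replace $\Psi$ by $t^{-bs}\Psi^b$, $\tau$ by $\tau^b$, and $\xi$ by each of $\xi,\dots,\Psi^{b-1}\xi$. We may then assume that $v(\Psi^n\xi)$ is bounded. It remains to show, for each integer $e$, that the condition $v(\Psi^n\xi)\geq e$ is eventually periodic.

*Step 2: reduction to an invertible matrix.* The $\mathcal O$-module $\Lambda$ spanned by the $\Psi^n\xi$, $n\geq 0$, is free of finite rank, and $\Psi\Lambda\subset\Lambda$. Choose $c\geq1$ with $t^c\Lambda\subset t^e\mathcal O^r$. By Fitting's lemma, $\Lambda/t^c\Lambda$ is the direct sum of a part on which $\Psi$ is nilpotent and a part on which it is bijective. The second part is free over $\mathcal O/t^c$ and contains some $\Psi^{n_0}\xi$.

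Write vectors as rows, and lift a basis of this part to the rows of a matrix $E$. Modulo $t^c\Lambda$ we have $\Psi(E)\equiv BE$ with $B$ invertible over $\mathcal O$, and $\Psi^{n_0}\xi\equiv\eta E$. Adjoin to $K$ a square matrix $V$ of indeterminates, with $\tau(V)=BV$. The Gauss extension of $v$ to $K(V)$ is $\tau$-invariant because $B$ is invertible over $\mathcal O$. Then
$$\Psi^{n_0+n}\xi\equiv\tau^n(\eta)\,\tau^{n-1}(B)\cdots B\,E=\tau^n(\eta V)\,V^{-1}E.$$
Renaming $K(V)$ as $K$, we are left with finitely many conditions of the form $v(a\cdot\tau^n(b))\geq e$, for vectors $a,b$ over $K$.

*Step 3: expansion in a small parameter.* The completion of $\mathcal O$ is isomorphic to $F_0[[t]]$, where $F_0$ is the residue field. Let $(u_\alpha)$ be a transcendence basis of $F_0$ over $\mathbb Q$. For a commutative $\mathbb Q$-algebra $J'$, consider the homomorphisms $F_0[[t]]\to J'[[\epsilon]]$ that send $t$ into $(\epsilon)$. Since $F_0$ is separable algebraic over $\mathbb Q(u_\alpha)$, such a homomorphism amounts to a homomorphism $F_0\to J'$ and a free choice of the coefficients of $\epsilon^i$, $i\geq1$, in the images of $t$ and of the $u_\alpha$. There is thus a universal one, $\iota$, with coefficients in the polynomial ring $J=F_0[t_i,u_{\alpha,i}]$.

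By universality, $\tau$ induces an automorphism of $J$ whose coefficientwise action satisfies $\tau\iota=\iota\tau$. As $t_1\neq0$, the map $\iota$ extends to an embedding $K\to\operatorname{Frac}(J)((\epsilon))$ that takes $v$ to the order in $\epsilon$. The condition $v(a\cdot\tau^n(b))\geq e$ now says that finitely many Laurent coefficients vanish. Each has the form $a'\cdot\tau^n(b')$ with $a',b'$ over $\operatorname{Frac}(J)$, and the Lemma applies. ∎

Now let $\sigma^p\Gamma=\Gamma$, and put $\Psi(\xi)=\sigma^p(\xi)M_p$ on row vectors. The rows of $M_{pl+i}$ are the images under $\Psi^l$ of the rows of $M_i$. So $v_\Gamma(M_n)$ is linear plus eventually periodic on each residue class modulo $p$. The slopes agree, because $v_\Gamma(M_{n+1})-v_\Gamma(M_n)$ is bounded. As $v_\Gamma(\det A_n)$ is periodic, we obtain
$$\delta_\Gamma(M_n)=s_\Gamma\,n+(\text{an eventually periodic sequence}),\qquad s_\Gamma\in\mathbb Q. \tag{6}$$

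### 2.3 *The degree sequence*

We recall a standard fact [4,5]. If $X$ is a surface and the base has quadratic growth, all eigenvalues of $\Phi$ are roots of unity. Moreover, there are a rational number $\kappa>0$ and a non-zero integral nef class $\theta$, with $\theta^2=0$ and $\Phi\theta=\theta$, such that
$$\Phi^nc=\kappa n^2(c\cdot\theta)\,\theta+O(n) \tag{7}$$
for every class $c$. For a QRT map, $\theta$ is the class of the invariant curves.

**Theorem 1.** *For every linear coupling of a mapping with a space of initial conditions, there is an integer $p\geq1$ such that*
$$(1-z)(1-z^p)\det(1-z\Phi)\sum_{n\geq0}d_nz^n$$
*is a polynomial. If the base is of second order and has quadratic growth, then $d_n$ is eventually a quasi-polynomial, and*
$$d_n=\frac{\kappa\,(\gamma\cdot\theta)}{3}\Big(\sum_{\text{open orbits}}\mu_\Gamma\;\Gamma\cdot\theta\Big)\,n^3+O(n^2). \tag{8}$$

*Proof.* We have $\deg\sigma^j\Gamma=\gamma\cdot\Phi^j[\Gamma]$. So each contribution (4) has a generating function with denominator $(1-z)\det(1-z\Phi)$. By (6), the finitely many periodic divisors contribute series with a common denominator $(1-z)(1-z^p)$. This proves the first claim. In the quadratic case all the poles are roots of unity, and inserting (7) into (4) gives (8). ∎

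For ample $\gamma$ we have $\gamma\cdot\theta>0$, and every term of the sum in (8) is non-negative. Hence, whatever the order of the linear equation, the coupled mapping has cubic growth if and only if it has an unconfined pattern on a curve with $\Gamma\cdot\theta>0$. Otherwise its growth is quadratic. For linear couplings this proves the link observed in [8].

## 3. Deautonomising linearly coupled mappings

We regard a deautonomisation as a non-autonomous mapping that specialises to the given one. Let $R\supset\mathbb Q$ be a discrete valuation ring with fraction field $k$ and uniformiser $\pi$, such that $\sigma R=R$. The valuation measures the order of vanishing at the autonomous values of the parameters. For (1) one takes $k=\mathbb C(a_0,\dots,a_4)$ and the order of vanishing at $a_0=\dots=a_4=a$.

The base is deautonomised in the usual way, by deforming its space of initial conditions [3,6]. Thus $X$ is the generic fibre of a smooth projective family $\mathcal X$ over $R$, whose special fibre $X^0$ carries the original base mapping. The automorphism $\sigma$ preserves the local ring $\mathcal O_{\mathcal X,X^0}$ and permutes the local rings $S_E=\mathcal O_{\mathcal X,E}$ of the prime divisors $E$ of $X^0$. Each $S_E$ is regular of dimension two, and hence factorial.

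A *deautonomisation* of a coupling $A^0$ on $X^0$ is any matrix $A\in GL_r(\mathcal O_{\mathcal X,X^0})$ that reduces to $A^0$ modulo $\pi$. No restriction is placed on the form or degree of its entries. A superscript $0$ will always refer to the special fibre. In sections 3.1 and 3.3 we take $\gamma=H^{\dim X-1}$, with $H$ relatively ample.

### 3.1 *Scenario I – Deautonomisations that pass a finite test*

Preserving an unconfined pattern appears to require infinitely many conditions. The next result shows that the first few control the growth.

**Theorem 2.** *Every deautonomisation satisfies $d_n\geq d_n^0$ for all $n$. Let $L$ be the width of $A^0$. If $d_n=d_n^0$ for $1\leq n\leq L$, then*
$$d_n=d_n^0+O(n).$$
*If in addition $A^0$ is regular along all periodic divisors, then $d_n=d^0_n$ for all $n$.*

*Proof.* Take $M\in GL_r(\mathcal O_{\mathcal X,X^0})$ and a prime divisor $E$ of $X^0$. Write $M=fM'$, where the entries of $M'$ lie in $S_E$ and have no common factor. Then $f$ is prime to $\pi$. Put
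$$e_E(M)=v_E(M'^{\,0})\geq0.$$
This is the multiplicity of the common factor that the entries acquire in the autonomous limit.

Let $\Delta=-\sum v_\Gamma(M)\overline\Gamma$, with closures taken in $\mathcal X$. Its restrictions to $X$ and to $X^0$ have the same degree, namely $h(M)$. Near $E$ its equation is $f^{-1}$, so $E$ occurs in $\Delta|_{X^0}$ with multiplicity $-v_E(f^0)=e_E(M)-v_E(M^0)$. Summing over $E$ gives
$$d_n-d_n^0=\sum_Ee_E(M_n)\deg E\ \geq0. \tag{9}$$

Now suppose $d_n=d_n^0$ for $n\leq L$. Then $e_E(M_n)=0$ for all $E$ and all $n\leq L$. Since $e_{\sigma E}(\sigma M)=e_E(M)$, every $e_E$ vanishes on every product of at most $L$ consecutive matrices $A_j$.

In particular $e_E(A_j)=0$. So if $A_j^0$ is regular along $E$, then $A'_j$ is invertible modulo the maximal ideal of $S_E$, and hence lies in $GL_r(S_E)$. Such a factor can be removed from either end of a product without changing $e_E$. If $E$ is not periodic, at most $L$ consecutive factors of $M_n$ remain, and so $e_E(M_n)=0$.

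The only contributions to (9) therefore come from the finitely many periodic $E$ whose orbit contains a singularity of $A^0$. For these, $\det M_n'$ divides $\prod_{j<n}\det A_j'$ in $S_E$, so
$$r\,e_E(M_n)\leq v_E(\det M_n'^{\,0})\leq\sum_{j<n}v_E(\det A_j'^{\,0}).$$
The terms of the last sum are periodic in $j$, so the sum is $O(n)$. ∎

Over a QRT map the test thus preserves both the cubic and the quadratic terms of $d_n$.

The error $O(n)$ can occur. Over the identity map of the $t$-line, the coupling $y_{n+1}=\pi+t/y_n$ with constant $\pi$ has $L=1$ and $d_1=d_1^0=1$. Yet $d_n=\lceil n/2\rceil$, while $d_n^0$ is bounded.

For a given ansatz, finitely many further conditions remove this error. Let the entries of $A$ be linear combinations of finitely many given functions, with unknown coefficients. The degree is lower semicontinuous, so each inequality $d_n\leq d_n^0$ is a system of polynomial difference equations for the coefficients. By the Ritt–Raudenbush theorem [20], any set of such equations has the same solutions in difference fields as some finite subset. Together with (9), this gives an $L'$ such that equality for $n\leq L'$ forces equality for all $n$. This $L'$ depends on the ansatz and is not explicit.

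### 3.2 *Scenario II – Deautonomisations that preserve every degree*

For the couplings of (1) studied in [9], the periodic orbits can be followed by hand. The argument below applies to every numerical sequence $a_n$ that satisfies (1), constant or not. Degrees are taken in $x_1$, so the relevant divisors are $x_1=0$, $x_1=\infty$ and the curves in the torus $x_0x_1\neq0$.

Each step of (1) is an isomorphism of tori away from $x_j=a_j$. Let $\Gamma_j$ be the divisor $x_j=a_j$, with $x_{j-1}=u$ free. Along it, $x_{j+1},\dots,x_{j+4}$ have orders $1,-1,-1,1$. The constraint then gives $x_{j+5}=a_{j+5}$ and $x_{j+6}=(a_{j+1}/a_j)u+\text{const}$, so the divisor is again a curve in the torus. All zeros and poles in the torus therefore arise from this pattern, which we encode as
$$P(z)=z-z^2-z^3+z^4=z(1-z)^2(1+z).$$

Along $x_1=0$ and $x_1=\infty$, every finite non-zero value of $x_n$ depends on $x_0$, so nothing cancels. The orders of the $x_n$ have the generating functions
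$$C_0=\frac{z-z^2-z^3+z^4-z^6}{1-z^7},\qquad C_\infty=\frac{-z+z^3-z^4-z^5+z^6}{1-z^7}.$$
Put $B=-C_0-C_\infty=(z^2+z^5)/(1-z^7)$ and $N=\sum_{j\geq1}(\deg\Gamma_j)z^j$. Each $x_n$ has as many zeros as poles, so $PN=B$ and
$$N=\frac{z(1-z+z^2)}{(1-z)^2(1-z^7)}=z+z^2+2z^3+3z^4+\cdots. \tag{10}$$

The $\Gamma_j$ are distinct. Indeed, suppose $\Gamma_j=\Gamma_{j'}$ with $j<j'$, so that $j'-j\geq2$. With $(x_{j-1},x_j)$ as initial data this divisor has degree 1, whereas (10) gives it degree at least 2.

Consider now any monomial coupling
$$w_nw_{n-1}^{q_1}\cdots w_{n-m}^{q_m}=x_n\quad(n\geq1),\qquad Q(z)=1+q_1z+\dots+q_mz^m,$$
with generic constant initial values. Along each divisor, the generating function of the orders of $w_n$ is that of $x_n$ divided by $Q$. Write $[\sum f_nz^n]_-=\sum\max(0,-f_n)z^n$. Counting poles, the generating function of $\deg w_n$ is
$$D=N\,[P/Q]_-+[C_0/Q]_-+[C_\infty/Q]_-. \tag{11}$$
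This does not depend on $a_n$. The constraint in (1) therefore preserves every degree of every monomial coupling. For the four such mappings in section 2 of [9], formula (11) gives:

| $Q$ | $D$ | growth |
|---|---|---|
| $1-z$ | $z^3N+z+B/(1-z)$ | $n^2/14$ |
| $(1-z)^2$ | $z+z^2+B/(1-z)^2$ | $n^2/7$ |
| $1+z+z^2$ | $N(2z^2+z^5)/(1-z^3)$ plus a series of period 21 | $n^3/42$ |
| $(1-z)^3$ | $z+2z^2+2z^3+2z^4+2z^5+z^6+B/(1-z)^3$ | $n^3/21$ |

The last line is the fifth order mapping. Its degrees are $1,3,5,8,13,19,27,\dots,250,296,347,404,\dots$. They agree with the list in [9], which stops at 347. The formula fitted to that list, with leading term $n^3/24$ and period 4, predicts 403 for the next degree. The true periodic part has period 7.

The remaining example is the affine coupling $y_n=x_ny_{n-1}+b_n$, with arbitrary $b_n\neq0$.

- Along $\Gamma_j$, the pole orders of $y_{j+1},y_{j+2},\dots$ are $0,1,2,1,1,\dots$.
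- Along $x_1=0$ we have $y_1=b_1$, and all later $y_n$ are infinite. The pole orders are the coefficients of $(z-C_0)/(1-z)$.
- Along $x_1=\infty$, no product $x_1\cdots x_n$ vanishes. The term containing $y_0$ therefore has the least order, and the pole orders are the coefficients of $-C_\infty/(1-z)$.

Hence, independently of $a_n$ and $b_n$,
$$D=\frac{(z^2+z^3-z^4)N+z+B}{1-z},\qquad \deg y_n\sim\frac{n^3}{42}.$$

### 3.3 *Scenario III – Deautonomisation obstructed by a cyclic pattern*

Suppose now that $X$ is a rational surface, that the base has quadratic growth, and that no multiple of $\theta$ moves in a pencil on $X$. This is the situation of a discrete Painlevé equation with generic step [3], such as (1).

Only finitely many curves on $X$ satisfy $\Gamma\cdot\theta=0$. By the Hodge index theorem, such a curve either is proportional to $\theta$ or has a non-zero image in the negative definite space $\theta^\perp/\theta$. Two curves of the first kind would span a pencil. Those of the second kind have pairwise non-negative intersections, so there are at most $2\dim(\theta^\perp/\theta)$ of them. This holds over every extension of $k$, so the union of these curves does not change when $k$ is enlarged.

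We say that a curve of $X^0$ *survives* if it lies in the closure of this union. Only finitely many curves survive.

**Theorem 3.** *Let $E$ be a curve on $X^0$, with $\sigma E=E$, that does not survive. Suppose that no gauge transform $\sigma(G^0)^{-1}A^0G^0$, with $G^0$ an invertible matrix of rational functions on $X^0$, is regular along $E$. Then every deautonomisation of $A^0$ has cubic degree growth.*

*Proof.* Let $A$ be a deautonomisation whose growth is not cubic. We shall construct $G^0$. By (8), every open orbit with $\Gamma\cdot\theta>0$ has $\mu_\Gamma=0$.

Let $\Gamma$ be any curve with $\Gamma\cdot\theta>0$. Its orbit is infinite by (7). Hence the lattice
$$\Lambda_\Gamma=A_{-1}A_{-2}\cdots A_{-m}\,\mathcal O_\Gamma^r\subset K^r$$
is, up to a scalar factor, independent of $m$ for large $m$. By construction,
$$A\Lambda_\Gamma=\sigma(\Lambda_{\sigma^{-1}\Gamma})\quad\text{up to a scalar factor.} \tag{12}$$
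For all but finitely many $\Gamma$, the product defining $\Lambda_\Gamma$ contains either none or all of the factors that are singular along $\Gamma$. In both cases it is regular, in the second because $\mu=0$. For these $\Gamma$ we normalise $\Lambda_\Gamma=\mathcal O_\Gamma^r$.

Put $S=S_E$, so that $\sigma S=S$. The height one primes of $S$ are $(\pi)$ and the curves $\Gamma$ whose closure contains $E$. Since $E$ does not survive, all these curves have $\Gamma\cdot\theta>0$. At $(\pi)$ we take the lattice $S_{(\pi)}^r$. It also satisfies (12), because $A$ is invertible over $S_{(\pi)}$.

We now have a lattice at each height one prime of $S$, and almost all of them are standard. Their intersection is a finitely generated reflexive $S$-module that has these lattices as its localisations [21]. As $S$ is regular local of dimension two, this module is free. Write it as $GS^r$. Our choice at $(\pi)$ makes $G$ invertible over $S_{(\pi)}$.

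By (12), the matrix $\sigma(G)^{-1}AG$ is regular at every height one prime of $S$. Since $S$ is factorial, this matrix is a scalar times an element of $GL_r(S)$, and the scalar is prime to $\pi$. Its reduction modulo $\pi$ is a gauge transform of $A^0$ that is regular along $E$, contrary to the hypothesis. ∎

For an example, the autonomous mapping (1) has the invariant
$$I=x_{n-1}+x_n+\frac1{x_{n-1}}+\frac1{x_n}-\frac a{x_{n-1}x_n}.$$
Consider the third order mapping
$$x_{n+1}x_{n-1}=1-\frac a{x_n},\qquad y_{n+1}y_n=I-c. \tag{13}$$
Here $y_{n+2}=y_n$, so the growth is quadratic. The singularity at $I=c$ has the cyclic pattern $\{\bullet,0,\bullet,0,\dots\}$, where $\bullet$ is a free finite value.

For all but finitely many $c\in\mathbb C$, the curve $E=\{I=c\}$ is reduced and irreducible and does not survive. The matrix of the coupling has $v_E(\det A^0)=1$, and this order is gauge invariant because $\sigma E=E$. But the determinant of a regular $2\times2$ matrix has even order, so Theorem 3 applies.

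Thus, once the first equation in (13) becomes the $q$-Painlevé equation, *every* homographic equation for $y$ that reduces to the second one gives cubic growth. This holds whatever the degree of its coefficients, and whatever additional functions of $n$ they contain.

## 4. Couplings of non-integrable maps

Theorems 1 and 2 do not require integrability. Theorem 1 shows that a linear coupling adds only cyclotomic factors to the characteristic polynomial of $\Phi$.

Suppose the base is of second order, with dynamical degree $\lambda_*>1$. Then $\Phi$ is semisimple, and its eigenvalues other than $\lambda_*$ have modulus at most 1 [4]. Equations (4) and (6) give
$$d_n=C\lambda_*^n+O(n),\qquad C\geq0.$$
A deautonomisation that passes the test of Theorem 2 therefore preserves the constant $C$ as well as $\lambda_*$.

This also bears on a question raised in [9]: why do constraints obtained from *unconfined* patterns still display the dynamical degree? Stokes, Mase, Willox and Grammaticos [22] showed, through the period map, that the parameters of a sufficient deautonomisation of the base evolve by the action on divisor classes, with $\lambda_*$ as an eigenvalue. For the coupling $w_n=x_nw_{n-1}$, the orders of $w_n$ are the partial sums of those of $x_n$. Preserving the unconfined pattern of $w$ is thus the same as preserving the orders in the confined pattern of $x$. The constraint is therefore that of the base, and by Theorem 1 the same $\Phi$ governs the degrees of the coupled mapping.

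Take, as in [9], the extended Hietarinta–Viallet mapping [23,24]
$$x_{n+1}+x_{n-1}=x_n+\frac{f_n}{x_n}+\frac1{x_n^2},\qquad f_{n+3}-2f_{n+2}-2f_{n+1}+f_n=0.$$
We repeat the argument of section 3.2 in the affine plane. The confined pattern has $P=1-2z-2z^2+z^3$, and the poles along $x_1=\infty$ give $B=(z+z^2)/(1-z^3)$. For $w_n=x_nw_{n-1}$ the orders along the pattern are $1,-1,-3,-2,-2,\dots$, and there are no zeros along $x_1=\infty$. Counting zeros, we obtain
$$D=N=\frac BP=\frac z{(1-3z+z^2)(1-z^3)}$$
for every solution $f_n$ of the constraint. The value $\lambda_*=(3+\sqrt5)/2$, checked numerically in [9], can be read off from this formula.

## 5. Conclusions

Unconfined singularities do not prevent an exact treatment of linear couplings. An open orbit contributes through finitely many multiplicities, and a periodic orbit through a sequence that is linear plus eventually periodic. This gives a recurrence for the degrees and a finite test for deautonomisations. Cyclic patterns contribute only $O(n)$ to the degrees, but they cannot be discarded. When the invariant curve that carries one is destroyed, it can force an unconfined pattern and cubic growth.

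The last example of [9], due to Joshi and Viallet [25], is also a linear coupling. It is $y_n=x_n-y_{n-1}$ over $x_{n+1}+x_n+x_{n-1}=1+a_n/x_n$. The condition that appeared in [9] at a locus of co-dimension 2 in $\mathbb P^3$ is the ordinary confinement condition of this base. Once it is imposed, the two poles in the pattern $\{0,\infty,\infty,0\}$ have opposite residues, so they add up in $y$. The pattern then has $\mu_\Gamma=1$, and Theorem 1 gives quasi-polynomial cubic growth in the non-autonomous case as well.

Our results concern mappings, and deautonomisations, that keep the coupled form over a base with a space of initial conditions. They do not cover arbitrary higher order mappings. The proof of Theorem 1 gives no bound on the index from which the recurrence holds. We also do not know whether the obstruction in Theorem 3 is the only one.
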